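\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}

\title{A sharp mild It\^o formula in UMD Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mild It\^o formula of Da Prato, Jentzen and R\"ockner is extended to
all mild semimartingales, jumps included, in UMD Banach spaces of cotype
$q<4$, for test functions of class $C^r$ with $r>q$ (or $r=q=2$). The
square integrability of the diffusion required in earlier versions is
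not assumed. Both restrictions are optimal: in $\ell^q$ the formula fails
for a $C^q$ function if $2<q<4$, and for a polynomial of degree four if
$q\ge4$. The results include the standard It\^o formula as a special case
and answer a question of Brze\'zniak, van Neerven, Veraar and Weis.
\end{abstract}

\tableofcontents

\section{Introduction}

We start with the situation in which the problem arises. Let $E$ be a
separable real Banach space, let $W$ be a cylindrical Wiener process on a
separable Hilbert space $U$ with orthonormal basis $(e_j)$, let $A$
generate an analytic semigroup on $E$, and let $X$ be a mild solution of a
stochastic partial differential equation (SPDE),
\begin{equation}\label{eq:spde}
 X_t=e^{At}X_0+\int_0^te^{A(t-s)}F(X_s)\,ds
 +\int_0^te^{A(t-s)}B(X_s)\,dW_s .
\end{equation}
For a Hilbert space $E$ and $\varphi\in C^2(E)$, Da Prato, Jentzen \&
R\"ockner~\cite{DJR} proved the \emph{mild It\^o formula}
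\begin{equation}\label{eq:intro}
\begin{split}
 \varphi(X_t)&=\varphi(e^{A(t-t_0)}X_{t_0})
 +\int_{t_0}^t\varphi'(e^{A(t-s)}X_s)\,e^{A(t-s)}
   \big[F(X_s)\,ds+B(X_s)\,dW_s\big]\\
 &\quad+\frac12\sum_j\int_{t_0}^t\varphi''(e^{A(t-s)}X_s)
   \big(e^{A(t-s)}B(X_s)e_j,\,e^{A(t-s)}B(X_s)e_j\big)\,ds .
\end{split}
\end{equation}
Their Theorem~1 covers general mild It\^o processes, and their Remark~1
suggests passing to UMD Banach spaces and to other integrators. We
determine how far one can go in these two directions when nothing is
assumed beyond the existence of the process.

The following extensions are known. Cox, Jentzen, Kurniawan \&
Pu\v{s}nik~\cite{CJKP} treat UMD spaces of type~2. Albeverio, Gawarecki,
Mandrekar, R\"udiger \& Sarkar~\cite{AGMRS} treat L\'evy noise in Hilbert
spaces, and Gasteratos \& Pannier~\cite{GP} treat Hilbert space lifts of
singular Volterra equations. The formulas in \cite{DJR,CJKP} rest on the
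hypothesis
\begin{equation}\label{eq:sq}
 \int_0^t\|e^{A(t-s)}B(X_s)\|_{\gamma(U,E)}^2\,ds<\infty
 \qquad\P\text{-a.s.},
\end{equation}
where $\gamma(U,E)$ denotes the $\gamma$-radonifying operators. In a
Hilbert space, \eqref{eq:sq} just says that the stochastic integral in
\eqref{eq:spde} exists. In $L^q$ with $q>2$ it is strictly stronger, and it
can fail for the stochastic heat equation in the space of maximal
regularity (see Example~\ref{ex:heat}).

The hypothesis is inherited from the standard It\^o formula in UMD spaces
of Brze\'zniak, van Neerven, Veraar \& Weis~\cite[Theorem~2.4]{BNVW}. They
state that it is not needed for bilinear maps, and they leave open whether
it can be omitted for general $C^{1,2}$ functions
\cite[Remark~2.9]{BNVW}. The pathwise formula of Hirai~\cite{Hirai} allows
jumps and general Banach spaces, but it assumes a tensor quadratic
variation of finite variation and bounded sums of squared increments.
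Yaroslavtsev~\cite{Yar} showed that every UMD-valued local martingale has a
covariation bilinear form. We know of no It\^o formula for general smooth
functions that applies to all martingales in $L^q$ for some $q>2$.

Theorem~\ref{thm:ito} below is a mild It\^o formula for c\`adl\`ag mild
semimartingales in any separable UMD space. Instead of \eqref{eq:sq} it
requires that $q$-th powers of increments be summable in the mean for some
$q<4$, and the test function is of class $C^r$ with $r>q$, or $r=q=2$. The
requirement on the process holds \emph{automatically} if the space has
cotype $q$. It also holds with $q=2$ in the settings of \cite{DJR} and
\cite{CJKP}, whose formulas are therefore special cases. The absolute
convergence of the second order term and of the sum over the jumps is part
of the conclusion.

Theorem~\ref{thm:sharp} shows that neither $r>q$ nor $q<4$ can be relaxed,
even at the endpoints and even for one-dimensional Brownian noise. In
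particular, the question in \cite{BNVW} has a negative answer. Together the
two theorems show, for $1<q<\infty$ and $2\le r\le\infty$, that the It\^o
formula holds for all $L^q(0,1)$-valued semimartingales and all $C^r$
functions if and only if
\begin{equation}\label{eq:iff}
 q\le2\qquad\text{or}\qquad q<\min(r,4).
\end{equation}

We now describe the proof. As in \cite{DJR}, where the idea is attributed
to Conus \& Dalang~\cite{CD}, we freeze the terminal time and obtain a
semimartingale. The work lies in the It\^o formula for this semimartingale,
whose squared increments need not be summable. The UMD property controls
the It\^o correction of polynomials of degree at most three. We replace
$\varphi$ by its Taylor polynomial and update the polynomial whenever the
process has moved by $2^{-n}$. About $2^{nq}$ updates occur and each costs
about $2^{-nr}$, which gives a convergent series. This summation over
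scales is in the spirit of Young integration and of L\^e's stochastic
sewing lemma~\cite{Le}, with stopping times of the kind used by Pisier \&
Xu~\cite{PX}. The Taylor remainder is handled as in F\"ollmer~\cite{Fol}.
The quartic counterexample exploits the unboundedness of the triangular
truncation of the Hilbert matrix (Kwapie\'n \& Pe{\l}czy\'nski~\cite{KP}).
The $C^q$ counterexample uses the dyadic Carleson embedding.

Section~\ref{sec:calc} contains the two theorems and their proofs. In
Section~\ref{sec:spde} we return to \eqref{eq:spde}.

\section{Mild stochastic calculus in UMD spaces}\label{sec:calc}

Fix $T\in(0,\infty)$ and a probability space $(\Omega,\F,\P)$ with a normal
filtration $(\F_t)_{t\in[0,T]}$. Banach spaces are real and random
variables are strongly measurable. We abbreviate ``uniformly in time, in
probability'' by ucp, and $\Var$ denotes total variation in norm. The space
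of bounded $k$-linear real forms on $E$ is $L^{(k)}(E)$, and
$b(x)^k:=b(x,\dots,x)$. Constants $C$ may change from line to line.

For UMD, type and cotype see \cite{HNVW}. UMD spaces are reflexive, and
$L^q$ with $1<q<\infty$ is UMD and has cotype $\max(2,q)$. If $(d_i)$ are
martingale differences in a UMD space and $(\varepsilon_i)$ is an
independent Rademacher sequence, then
\begin{equation}\label{eq:umd}
 \E\Big\|\sum_i\varepsilon_id_i\Big\|^p\le C\,\E\Big\|\sum_id_i\Big\|^p,
 \qquad 1<p<\infty .
\end{equation}

Let $W$ be a cylindrical $(\F_t)$-Wiener process on a separable Hilbert
space $U$ with orthonormal basis $(e_j)$, and let $E$ be a separable UMD
space. A strongly predictable $L(U,E)$-valued process $\Phi$ is
\emph{stochastically integrable} if there is a continuous $E$-valued
process $M=\int\Phi\,dW$ with $\langle M,x^*\rangle=\int\Phi^*x^*\,dW$ for
all $x^*\in E^*$. We use the following facts from \cite{NVW} (see also
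\cite[Proposition~2.1]{BNVW}). Stochastic integrability holds exactly when
$\Phi$ represents a random element of $\gamma(L^2(0,T;U),E)$, whose norm we
denote by $\|\Phi\|_\gamma$. Then $M$ is a local martingale and
\begin{equation}\label{eq:iso}
 C^{-1}\,\E\|\Phi\|_\gamma^p\le\E\sup_s\|M_s\|^p\le C\,\E\|\Phi\|_\gamma^p,
 \qquad 1<p<\infty .
\end{equation}
If these quantities are finite, there are elementary adapted processes
$\Phi^n$, each with finite-dimensional range, such that
$\E\|\Phi-\Phi^n\|_\gamma^p\to0$.

Finally, let $\check E\subset\tilde E\subset\hat E$ be continuously
embedded separable Banach spaces, and assume that $\check E$ is UMD. Let
$S_{s,t}\in L(\hat E,\check E)$, $0\le s<t\le T$, be strongly measurable in
$(s,t)$, with $S_{u,t}S_{s,u}=S_{s,t}$ for $s<u<t$.

\subsection{Mild semimartingales}

An $E$-valued \emph{semimartingale} is an adapted process $\xi=\xi_0+M+V$,
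where $M$ is a c\`adl\`ag local martingale, $V$ is adapted and c\`adl\`ag
with $\Var(V)<\infty$, and $M_0=V_0=0$. It is an \emph{It\^o process} if
one can take $M=\int\Phi\,dW$ and $V=\int y\,ds$.

\begin{definition}[Order]\label{def:order}
A semimartingale has \underline{order} $q\in[2,\infty)$ if it has a
decomposition as above, and there are stopping times $\rho_n\le T$ with
$\P[\rho_n=T]\to1$, such that for every $n$ the stopped process
$M^{\rho_n}$ is bounded and
\[
 \sup\E\sum_l\big\|M^{\rho_n}_{\sigma_{l+1}}-M^{\rho_n}_{\sigma_l}\big\|^q
 <\infty .
\]
The supremum is over all finite increasing sequences of stopping times.
\end{definition}

\begin{definition}[Mild semimartingale]\label{def:mild}
An adapted $\tilde E$-valued process $X$ is a \underline{mild
semimartingale} (of order $q$) if for every $t\in(0,T]$ there is an
$\check E$-valued semimartingale $(\bar X^t_s)_{s\in[0,t]}$ (of order $q$)
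such that
\[
 \bar X^t_s=S_{s,t}X_s\quad\P\text{-a.s. for each }s<t,
 \qquad \bar X^t_t=X_t\quad\P\text{-a.s.}
\]
A predictable $\tilde E$-valued process $X$ is a \underline{mild It\^o
process} if for every $t\in(0,T]$
\begin{equation}\label{eq:mild}
 X_t=S_{0,t}X_0+\int_0^tS_{s,t}Y_s\,ds+\int_0^tS_{s,t}Z_s\,dW_s
 \qquad\P\text{-a.s.}
\end{equation}
Here $Y$ is predictable in $\hat E$, $Z$ is strongly predictable in
$L(U,\hat E)$, $S_{\cdot,t}Y$ is a.s.\ Bochner integrable in $\check E$,
and $S_{\cdot,t}Z$ is stochastically integrable in $\check E$.
\end{definition}

A mild It\^o process is a mild semimartingale with
\begin{equation}\label{eq:bar}
 \bar X^t_u=S_{0,t}X_0+\int_0^uS_{s,t}Y_s\,ds+\int_0^uS_{s,t}Z_s\,dW_s ,
\end{equation}
as one sees by applying $S_{u,t}$ to \eqref{eq:mild} at time $u$. This is
the observation used in \cite{DJR}. The same computation allows further
stochastic convolutions in \eqref{eq:mild}, for instance against a
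compensated Poisson random measure, whenever they exist as $\check
E$-valued local martingales in their upper limit. If $\check E=\hat E$ and
$S\equiv I$, mild semimartingales are the semimartingales, up to
modification.

\begin{prop}[Sufficient conditions]\label{prop:order}
Let $\xi$ be a semimartingale in a separable UMD space $E$, and let
$q\in[2,\infty)$.
\begin{enumerate}
\item[(a)] If $E$ has cotype $q$, then $\xi$ has order $q$.
\item[(b)] If the paths of $\xi$ have finite $q$-variation, then $\xi$ has
order $q$.
\item[(c)] If $E$ has type $2$ and $\xi$ is an It\^o process with
$\int_0^T\|\Phi_s\|^2_{\gamma(U,E)}\,ds<\infty$ a.s., then $\xi$ has
order~$2$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
As in the scalar case, $M$ can be chosen with bounded jumps. Indeed,
$J=\sum_{s\le\cdot}\Delta M_s\one_{\{\|\Delta M_s\|>1\}}$ has locally
integrable variation. Let $\nu$ be the compensator of the jump measure of
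$M$ and put
$\tilde J=\int_{(0,\cdot]\times E}x\one_{\{\|x\|>1\}}\,d\nu$. Since
$\int x\,\nu(\{s\},dx)=0$, we have $\|\Delta\tilde J\|\le1$. So the local
martingale $M-J+\tilde J$ has jumps of norm at most $2$, and $J-\tilde J$
can be moved into $V$.

For (a), stop when $\|M\|$ exceeds $n$, and combine the cotype inequality
with \eqref{eq:umd}. For (b), stop when the $q$-variation norm of $M$
exceeds $n$; the stopped process has $q$-variation norm at most $n+2$. For
(c), take $M=\int\Phi\,dW$ and stop when $\|M\|$ or
$\int_0^\cdot\|\Phi_s\|_{\gamma(U,E)}^2ds$ exceeds $n$. Then apply to each
increment \eqref{eq:iso} and the type~2 estimate
$\|\Phi\|_\gamma^2\le C\int_0^T\|\Phi_s\|_{\gamma(U,E)}^2ds$
\cite[Remark~2.5]{BNVW}.
\end{proof}

\subsection{Mild It\^o formula for mild semimartingales}

We first specify the test functions. For non-integer $r>2$, let
$C^{1,r}([0,T]\times E)$ consist of the real-valued $\varphi\in C^{1,2}$
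that are $\lfloor r\rfloor$ times Fr\'echet differentiable in the second
variable and satisfy, in some neighbourhood of each point,
\[
 \|\partial_2^k\varphi(s,x)-\partial_2^k\varphi(u,y)\|
 \le C\big(|s-u|^{1/2}+\|x-y\|^{\min(1,r-k)}\big),
 \qquad 2\le k\le\lfloor r\rfloor .
\]
These classes decrease as $r$ increases. Put $\mathcal T_2(E)=C^{1,2}$ and,
for $q>2$, let $\mathcal T_q(E)$ be the union of the classes $C^{1,r}$ over
non-integer $r>q$. By $C^r(E)$ we mean the usual class of time-independent
functions, with locally H\"older continuous top derivative if $r$ is not an
integer. Thus $C^r(E)\subset\mathcal T_q(E)$ for all $r>q$.

Next we specify the integrals. For a deterministic partition
$\pi=\{0=t_0<\dots<t_K=T\}$ put
$\delta_i^u\xi=\xi_{t_i\wedge u}-\xi_{t_{i-1}\wedge u}$ and
$\delta_i\xi=\delta_i^T\xi$. For an adapted c\`adl\`ag
$L^{(k)}(E)$-valued process $h$ put
\[
 \Sigma_k^\pi(h,\xi)_u=\sum_ih_{t_{i-1}}(\delta_i^u\xi)^k .
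\]
When they exist, the ucp limits of $\Sigma^\pi_1$ and $\Sigma^\pi_2$ as the
mesh $|\pi|$ tends to $0$ are denoted by $\int h_{s-}\,d\xi_s$ and
$\int h_{s-}\,d[\xi]_s$. If the latter has finite variation, its continuous
part is denoted by $\int h_{s-}\,d[\xi]^c_s$. In finite dimensions these
are the usual integrals \cite[Chapter~II]{Pro}.

\begin{theorem}[Mild It\^o formula]\label{thm:ito}
Let $q\in[2,4)$ and let $X$ be a mild semimartingale of order $q$. If
$\check E$ has cotype $q$, then $X$ may be any mild semimartingale. Let
$\varphi\in\mathcal T_q(\check E)$ and $0\le t_0<t\le T$.
\begin{enumerate}
\item[(i)] The process $(\varphi(s,\bar X^t_s))_{s\in[0,t]}$ is a
semimartingale and, $\P$-a.s.,
\begin{equation}\label{eq:main}
\begin{split}
 \varphi(t,X_t)&=\varphi(t_0,S_{t_0,t}X_{t_0})
 +\int_{t_0}^t\partial_1\varphi(s,\bar X^t_s)\,ds\\
 &\quad+\int_{t_0}^t\partial_2\varphi(s,\bar X^t_{s-})\,d\bar X^t_s
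 +\frac12\int_{t_0}^t\partial_2^2\varphi(s,\bar X^t_{s-})\,
   d[\bar X^t]^c_s\\
 &\quad+\sum_{t_0<s\le t}\Big(\varphi(s,\bar X^t_s)
   -\varphi(s,\bar X^t_{s-})
   -\partial_2\varphi(s,\bar X^t_{s-})\Delta\bar X^t_s\Big).
\end{split}
\end{equation}
All integrals exist, the last one has finite variation, and the sum
converges absolutely.
\item[(ii)] If $X$ is moreover a mild It\^o process, then $\P$-a.s.
\begin{equation}\label{eq:well}
 \int_0^t\|\partial_2\varphi(s,S_{s,t}X_s)S_{s,t}Z_s\|_{U^*}^2\,ds
 +\sum_j\int_0^t
 \big|\partial_2^2\varphi(s,S_{s,t}X_s)(S_{s,t}Z_se_j)^2\big|\,ds<\infty
\end{equation}
and
\begin{equation}\label{eq:mainW}
\begin{split}
 \varphi(t,X_t)&=\varphi(t_0,S_{t_0,t}X_{t_0})
 +\int_{t_0}^t\big[\partial_1\varphi(s,S_{s,t}X_s)
   +\partial_2\varphi(s,S_{s,t}X_s)S_{s,t}Y_s\big]\,ds\\
 &\quad+\int_{t_0}^t\partial_2\varphi(s,S_{s,t}X_s)S_{s,t}Z_s\,dW_s\\
 &\quad+\frac12\sum_j\int_{t_0}^t
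   \partial_2^2\varphi(s,S_{s,t}X_s)(S_{s,t}Z_se_j)^2\,ds .
\end{split}
\end{equation}
\end{enumerate}
\end{theorem}

The choice $S\equiv I$ gives the standard It\^o formula for semimartingales
of order $q<4$. The mild formulas of \cite[Theorem~1]{DJR} and
\cite{CJKP} are recovered as follows. In their settings $\check E$ has
type~2 and $\int_0^t\|S_{s,t}Z_s\|^2_{\gamma(U,\check E)}ds<\infty$, so $X$
has order~2 by Proposition~\ref{prop:order}(c). If $\varphi\in C^{1,2}$
takes values in a separable UMD space of type~2, the integrals in
\eqref{eq:mainW} exist in that space, because $\bar X^t$ is continuous. It
then suffices to apply (ii) to the compositions of $\varphi$ with countably
many separating functionals.

The proof of Theorem~\ref{thm:ito} uses four lemmas, in which $E$ is a
separable UMD space. For a semimartingale $\eta=M+V$ starting at zero, with
$M$ a martingale, put $\Lambda(\eta)=\|M_T\|+\Var(V)$. The first lemma
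deals with polynomials of degree two and three.

\begin{lemma}[Multilinear estimates]\label{lem:multi}
Let $\eta^j=M^j+V^j$, $j=1,2,3$, be as above, with
$\Lambda(\eta^j)\in L^3(\Omega)$. Let $k\in\{2,3\}$ and let $b$ be a random
element of $L^{(k)}(E)$ with $\|b\|\le1$. For every partition,
\begin{equation}\label{eq:multi1}
 \E\sum_i|b(\delta_i\eta^1,\dots,\delta_i\eta^k)|
 \le C\prod_{j=1}^k\|\Lambda(\eta^j)\|_{L^k}.
\end{equation}
If $k=3$, $b$ is $\F_\sigma$-measurable for a stopping time $\sigma$, and
$M^1=0$ on $[0,\sigma]$, then also
\begin{equation}\label{eq:multi2}
 \E\sum_i|b(\eta^1_{t_{i-1}},\delta_i\eta^2,\delta_i\eta^3)|
 \le C\prod_{j=1}^3\|\Lambda(\eta^j)\|_{L^3}.
\end{equation}
The constant $C$ depends only on $E$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:multi}]
For a finite sequence $x=(x_i)$ in $E$ put
$|x|_R=(\E_\varepsilon\|\sum_i\varepsilon_ix_i\|^3)^{1/3}$. Let
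$\vartheta_i\in\{-1,1\}$ be the sign of $b(x_i^1,\dots,x_i^k)$, and let
$(\varepsilon_i')$ be an independent copy of $(\varepsilon_i)$. For $k=2$
and $k=3$ respectively, $\sum_i|b(x_i^1,\dots,x_i^k)|$ equals
\[
 \E_\varepsilon\,b\Big(\sum_i\vartheta_i\varepsilon_ix_i^1,
   \sum_i\varepsilon_ix_i^2\Big),\qquad
 \E_{\varepsilon,\varepsilon'}\,b\Big(\sum_i\vartheta_i\varepsilon_ix_i^1,
   \sum_i\varepsilon_i'x_i^2,\sum_i\varepsilon_i\varepsilon_i'x_i^3\Big).
\]
H\"older's inequality gives the deterministic bound
\begin{equation}\label{eq:rad}
 \sum_i|b(x_i^1,\dots,x_i^k)|\le\|b\|\,|x^1|_R\cdots|x^k|_R .
\end{equation}
Put $R_j=|(\delta_i\eta^j)_i|_R$. The Kahane--Khintchine inequality and
\eqref{eq:umd} show that $\|R_j\|_{L^p}\le C\|\Lambda(\eta^j)\|_{L^p}$ for
$p=2,3$. This proves \eqref{eq:multi1}.

For \eqref{eq:multi2} write
$\eta^1_{t_{i-1}}=M^1_{t_i}+V^1_{t_i}-\delta_i\eta^1$. The last term is
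covered by \eqref{eq:multi1}. By \eqref{eq:rad} for the bilinear forms
$b(\delta_lV^1,\cdot,\cdot)$, the second term contributes at most
\[
 \sum_l\sum_i|b(\delta_lV^1,\delta_i\eta^2,\delta_i\eta^3)|
 \le\Var(V^1)R_2R_3 .
\]
On $\{\sigma\le t_i\}$ the functional
$b(\cdot,\delta_i\eta^2,\delta_i\eta^3)$ is $\F_{t_i}$-measurable, and off
this event $M^1_{t_i}=0$. The conditional Jensen inequality and
\eqref{eq:rad} therefore give
\[
 \E\sum_i|b(M^1_{t_i},\delta_i\eta^2,\delta_i\eta^3)|
 \le\E\sum_i|b(M^1_T,\delta_i\eta^2,\delta_i\eta^3)|
 \le\E\big[\|M^1_T\|R_2R_3\big].
\]
H\"older's inequality now yields \eqref{eq:multi2}.
\end{proof}

The second lemma is the familiar separation of small and large increments,
as in \cite{Fol}.

\begin{lemma}[Terms of higher order]\label{lem:high}
Let $\xi$ be c\`adl\`ag, and suppose that the sums
$\sum_i\|\delta_i\xi\|^q$ are bounded in probability uniformly in $\pi$.
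Let $z$ be a c\`adl\`ag process in a metric space $\mathcal Z$. Let
$G\colon\mathcal Z\times E\to\R$ be continuous, with
$G(\cdot,x)=o(\|x\|^q)$ as $x\to0$ uniformly on compact subsets of
$\mathcal Z$. Then
\[
 \sum_iG(z_{t_{i-1}},\delta_i^u\xi)\to\sum_{0<s\le u}G(z_{s-},\Delta\xi_s)
\]
ucp as $|\pi|\to0$, and the last series converges absolutely.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:high}]
By Fatou's lemma, $\sum_s\|\Delta\xi_s\|^q<\infty$ a.s., which gives the
absolute convergence. Let $\chi\colon[0,\infty)\to[0,1]$ be continuous,
equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put
$G_\epsilon(z,x)=G(z,x)\chi(\|x\|/\epsilon)$. For $G_\epsilon$ the
convergence holds pathwise and uniformly in $u$. Indeed, for fine $\pi$
only the intervals containing one of the finitely many jumps of norm at
least $\epsilon/2$ contribute. For $G-G_\epsilon$ the two sides are bounded
by $w_\epsilon(\sum_i\|\delta_i\xi\|^q+(2\epsilon)^q)$ and
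$w_\epsilon\sum_s\|\Delta\xi_s\|^q$. Here $w_\epsilon$ does not depend on
$\pi$ and tends to $0$ a.s.\ as $\epsilon\to0$, because each path of $z$
has relatively compact range.
\end{proof}

For $k\in\{2,3\}$, call a pair $(h,\xi)$ \emph{regular} if
$\Sigma_k^\pi(h,\xi)$ converges ucp to a process $I(h,\xi)$ of finite
variation which, in the case $k=3$, is the sum of its jumps. Passing to the
limit in the jumps of $\Sigma_k^\pi(h,\xi)$ shows that then
\begin{equation}\label{eq:jump}
 \Delta I(h,\xi)_s=h_{s-}(\Delta\xi_s)^k .
\end{equation}
The value $h_T$ plays no role, so bounds on integrands and their uniform
convergence will refer to $[0,T)$.

\begin{lemma}[Limits of regular pairs]\label{lem:closed}
Let $(h^n,\xi^n)$ be regular, with $h^n\to h$ and
$\xi^n-\xi^n_0\to\xi-\xi_0$ ucp. Suppose that
\[
 d_n:=\sup_\pi\E\min\Big(1,\sum_i
 \big|h^n_{t_{i-1}}(\delta_i\xi^n)^k-h_{t_{i-1}}(\delta_i\xi)^k\big|\Big)
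 \to0 .
\]
Then $(h,\xi)$ is regular and $\Var(I(h^n,\xi^n)-I(h,\xi))\to0$ in
probability.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:closed}]
At every time, $|\Sigma_k^\pi(h^n,\xi^n)-\Sigma_k^\pi(h,\xi)|$ is at most
the sum in the definition of $d_n$ plus the contribution of one incomplete
interval. The latter tends to $0$ ucp, uniformly in $\pi$. Hence
$\Sigma_k^\pi(h,\xi)$ is ucp Cauchy as $|\pi|\to0$. Call its limit $I$, and
write $I^n=I(h^n,\xi^n)$. Passing to the limit along refinements of a fixed
partition gives $\E\min(1,\sum_i|\delta_i(I^n-I)|)\le d_n$ for that
partition. Monotone convergence along the dyadic partitions then gives
$\E\min(1,\Var(I^n-I))\le d_n$. So $I$ has finite variation. If $k=3$, the
variation of its continuous part is at most $\Var(I^n-I)$ for every $n$,
and hence vanishes.
\end{proof}

For $\xi=\xi_0+M+V$ and stopping times $\sigma\le\sigma'$ put
$\Lambda(\sigma,\sigma')=\|M_{\sigma'}-M_\sigma\|
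+\Var_{(\sigma,\sigma']}(V)$. Localisation will give
\begin{equation}\label{eq:B}
 \xi_0,\ M,\ \Var(V)\ \text{are bounded},\qquad
 \sup\E\sum_l\Lambda(\sigma_l,\sigma_{l+1})^q<\infty ,
\end{equation}
where the supremum is as in Definition~\ref{def:order}.

Call an $L^{(k)}(E)$-valued adapted process $h$ \emph{piecewise affine} if
there are stopping times $0=\sigma_0\le\sigma_1\le\dots\le T$, with
$N=\min\{l:\sigma_l=T\}$ finite a.s., such that
\[
 h_s=h_{\sigma_l}+b_l(\xi_s-\xi_{\sigma_l},\cdot,\cdot),
 \qquad\sigma_l\le s<\sigma_{l+1}.
\]
The \emph{slopes} $b_l\in L^{(3)}(E)$ are $\F_{\sigma_l}$-measurable. For
$k=3$ the slope term is omitted.

\begin{lemma}[Piecewise affine integrands]\label{lem:affine}
Assume \eqref{eq:B}, and let $k\in\{2,3\}$ with $k\le q$. Let $h$ be
piecewise affine, with $\|h\|\le\alpha$ and $\|b_l\|\le\beta$ for constants
$\alpha,\beta$. Assume that $\beta=0$ unless $k=2$ and $q\ge3$. Then
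$(h,\xi)$ is regular and
\begin{equation}\label{eq:affine}
 \sup_\pi\E\sum_i|h_{t_{i-1}}(\delta_i\xi)^k|
 \le C\big(\alpha\,(\E N)^{1-k/q}+\beta\,(\E N)^{1-3/q}\big),
\end{equation}
where $\infty^0=1$ and $C$ does not depend on $h$. If $k=2$,
$M=\int\Phi\,dW$ and $V=\int y\,ds$, then the same bound holds for
$\E\sum_j\int_0^T|h_s(\Phi_se_j)^2|\,ds$, and
\begin{equation}\label{eq:ident}
 I(h,\xi)=\sum_j\int_0^\cdot h_s(\Phi_se_j)^2\,ds .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:affine}]
\emph{The estimate.} Fix $\pi$, and let $\tau_l$ be the first point of
$\pi$ that is at least $\sigma_l$. This is a stopping time. We have
$\sigma_l\le t_{i-1}<\sigma_{l+1}$ if and only if
$(t_{i-1},t_i]\subset(\tau_l,\tau_{l+1}]$. For such $i$, with
$\eta=\xi^{\tau_{l+1}}-\xi^{\tau_l}$,
\begin{equation}\label{eq:block}
 \delta_i\xi=\delta_i\eta,\qquad
 h_{t_{i-1}}=h_{\tau_l}+b_l(\eta_{t_{i-1}},\cdot,\cdot).
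\end{equation}
Put $\Lambda_l=\Lambda(\tau_l,\tau_{l+1})$. By Lemma~\ref{lem:multi}, these
$i$ contribute at most $C(\alpha\,\E\Lambda_l^k+\beta\,\E\Lambda_l^3)$.
Since $\Lambda_l=0$ for $l\ge N$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
 \E\sum_l\Lambda_l^p\le(\E N)^{1-p/q}\Big(\E\sum_l\Lambda_l^q\Big)^{p/q},
 \qquad 2\le p\le q .
\end{equation}
With \eqref{eq:B} this proves \eqref{eq:affine}.

\emph{Regularity.} Setting $h=0$ from time $\sigma_{N_0}$ on changes $h$
only on $\{N>N_0\}$. We may therefore assume that $N$ is bounded.

There are finite-dimensional semimartingales $\xi^n=M^n+V^n$, starting at
zero, with $\|\Lambda(\xi-\xi_0-\xi^n)\|_{L^3}\to0$. For $M^n$, take simple
random variables $\zeta_n\to M_T$ in $L^3$ and put
$M^n_s=\E[\zeta_n|\F_s]-\E[\zeta_n|\F_0]$. For $V^n$, write
$V=\int v_s\,d\Var_{(0,s]}(V)$ with $v$ optional and $\|v\|\le1$, and
approximate $v$ boundedly and pointwise by optional processes with finitely
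many values. To obtain $v$, apply the optional Radon--Nikodym theorem
\cite[I.3.13]{JS} to $\langle V,x^*\rangle$ for $x^*$ in a countable dense
$\mathbb Q$-linear subspace of $E^*$, and use reflexivity.

Each pair $(h,\xi^n)$ is regular. This is classical for $k=2$, and for
$k=3$ it is Lemma~\ref{lem:high} with exponent $2$. Expand
$h_{t_{i-1}}(\delta_i\xi)^k-h_{t_{i-1}}(\delta_i\xi^n)^k$ into $k$ terms,
each with one argument $\delta_i(\xi-\xi^n)$. Use \eqref{eq:block} and
Lemma~\ref{lem:multi} on each of the boundedly many blocks. This gives
\[
 \sup_\pi\E\sum_i
 \big|h_{t_{i-1}}(\delta_i\xi)^k-h_{t_{i-1}}(\delta_i\xi^n)^k\big|
 \le C_h\,\|\Lambda(\xi-\xi_0-\xi^n)\|_{L^3}\to0 ,
\]
and Lemma~\ref{lem:closed} shows that $(h,\xi)$ is regular.

\emph{It\^o processes.} For $b\in L^{(2)}(E)$ we have pathwise the
H\"older inequality for $\gamma$-norms (cf.\ \cite[Chapter~9]{HNVW}),
\begin{equation}\label{eq:gamma}
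 \sum_j\int_0^T|b(\Psi_se_j,\Psi'_se_j)|\,ds
 \le\|b\|\,\|\Psi\|_\gamma\|\Psi'\|_\gamma .
\end{equation}
We recall why. Multiplying the functions $\Psi e_j$ by measurable functions
with values in $[-1,1]$ does not increase $\|\Psi\|_\gamma$. So it suffices
to treat bounded functions and finitely many $j$, without absolute values.
Averaging over dyadic intervals does not increase $\gamma$-norms either,
which reduces the claim to step functions. For these it is the trace
estimate \cite[Lemma~2.3]{BNVW} on $L^2(0,T;U)$.

Let $\Psi,\Psi'$ be stochastically integrable with $\gamma$-norms in
$L^3(\Omega)$, and put $\one_l=\one_{(\sigma_l,\sigma_{l+1}]}$. We claim
that
\begin{equation}\label{eq:cont}
 \E\sum_j\int_0^T|h_s(\Psi_se_j,\Psi'_se_j)|\,ds
 \le\sum_l\E\Big[\big(\alpha+\beta\Lambda(\sigma_l,\sigma_{l+1})\big)
   \|\one_l\Psi\|_\gamma\|\one_l\Psi'\|_\gamma\Big].
\end{equation}
On the $l$-th block, $h_s$ is the sum of $h_{\sigma_l}$,
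$b_l(M_s-M_{\sigma_l},\cdot,\cdot)$ and
$\int_{\sigma_l}^sb_l(y_u,\cdot,\cdot)\,du$. Apply \eqref{eq:gamma} to the
first form. In the second, replace $M_s$ by $M_{\sigma_{l+1}}$ using
Jensen's inequality conditionally on $\F_s$, and then apply
\eqref{eq:gamma}. In the third, use Fubini's theorem and apply
\eqref{eq:gamma} for each $u$. This proves \eqref{eq:cont}.

By \eqref{eq:iso} and Doob's inequality,
$\E\|\one_l\Phi\|_\gamma^p\le C\,\E\Lambda(\sigma_l,\sigma_{l+1})^p$ for
$p=2,3$. So \eqref{eq:cont} with $\Psi=\Psi'=\Phi$, followed by
H\"older's inequality as in \eqref{eq:holder}, gives the asserted bound.

For \eqref{eq:ident} we may again assume that $N$ is bounded. In the
approximation above take $M^n=\int\Phi^n\,dW$, with $\Phi^n$ elementary and
$\E\|\Phi-\Phi^n\|_\gamma^3\to0$. The $V^n$ are continuous, so
\eqref{eq:ident} for $\xi^n$ and $\Phi^n$ is classical. Its left side
converges by Lemma~\ref{lem:closed}, and its right side by
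\eqref{eq:cont}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ito}]
The statement about cotype is Proposition~\ref{prop:order}(a). Only one
value of $t$ is involved, so we assume $t=T$. We write $E=\check E$,
$\xi=\bar X^t$, $\psi_k=\partial_2^k\varphi$ and
$m=\lfloor q\rfloor\in\{2,3\}$. If $q=2$, put $r=2$. If $q>2$, then since
$q<4$ we can choose $r$ with
\[
 q<r<\min(m+1,\,2+q/2),\qquad\varphi\in C^{1,r}.
\]

\emph{Step 1: Localisation.} For compact $K\subset E$, let $L(K)$ be the
least constant $L$ with the following properties for all $s,u\in[0,T]$ and
$x,y\in K$. It bounds $\|x\|$, $|\partial_1\varphi(s,x)|$ and
$\|\psi_k(s,x)\|$ for $0\le k\le m$, and
\begin{align}
 \Big\|\psi_k(s,y)-\sum_{l=0}^{m-k}\frac1{l!}\psi_{k+l}(s,x)(y-x)^l\Big\|
 &\le L\|y-x\|^{r-k}, &&0\le k\le m,\label{eq:taylor}\\
 \|\psi_k(u,x)-\psi_k(s,x)\|&\le L|u-s|^{1/2},
 &&2\le k\le m,\ \text{if }q>2.\label{eq:time}
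\end{align}
This constant is finite. For nearby points use Taylor's theorem and a
finite cover of $[0,T]\times K$ by balls on which the local bounds hold.
For distant points use boundedness.

First stop $\xi$ at a time $\rho_n$ from Definition~\ref{def:order}. The
process $L(\overline{\xi([0,u])})+\Var_{(0,u]}(V)$, $u\in[0,T]$, is
adapted, finite and nondecreasing. Let $\rho$ be the infimum of the times
at which it exceeds a large constant, with $\inf\emptyset=\infty$. Replace
$\xi$ by the process stopped strictly before $\rho$, namely
\[
 \xi^{\rho-}=\xi_0\one_{\{\rho>0\}}+M^\rho
 +\big(V^{\rho-}-\Delta M_\rho\one_{[\rho,T]}\big),
\]
where left limits at time $0$ are zero. The new process satisfies
\eqref{eq:B}, and the above bounds hold on the closure of its range with a
deterministic $L$.

The new process agrees with the original one with probability arbitrarily
close to one. Convergence of Riemann sums and pathwise properties of their
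limits therefore transfer to the original process. So does the
semimartingale property of $\varphi(\cdot,\xi)$, by the
Bichteler--Dellacherie theorem.

If $\xi$ is an It\^o process, it is continuous and remains an It\^o process
under these operations. Stopping once more makes $\int\Phi\,dW$ and
$\int\|y\|\,ds$ bounded. Then \eqref{eq:B} also holds for this
decomposition, because for bounded $\Var(V)$ its second condition is
equivalent to the same condition on the increments of $\xi$.

\emph{Step 2: Approximation at scale $2^{-n}$.} Fix $k\in\{2,\dots,m\}$ and
put $g_s=\psi_k(s,\xi_s)$. We show that
\begin{equation}\label{eq:goal}
 (g,\xi)\ \text{is regular},\qquad
 \sup_\pi\E\sum_i|g_{t_{i-1}}(\delta_i\xi)^k|<\infty .
\end{equation}

Suppose first that $q>2$. For $n\ge0$ let $\sigma^n_0=0$ and
\[
 \sigma^n_{l+1}=\inf\{s>\sigma_l^n:\|\xi_s-\xi_{\sigma_l^n}\|>2^{-n}\}
 \wedge(\sigma_l^n+2^{-nq})\wedge T .
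\]
Whenever $\sigma^n_{l+1}<T$, right-continuity gives
$\|\xi_{\sigma^n_{l+1}}-\xi_{\sigma^n_l}\|^q+\sigma^n_{l+1}-\sigma^n_l
\ge2^{-nq}$. By \eqref{eq:B}, the number $N_n$ of blocks satisfies
$\E N_n\le C2^{nq}$. For $\sigma=\sigma^n_l\le s<\sigma^n_{l+1}$ define
\[
 g^n_s=\begin{cases}
 \psi_m(\sigma,\xi_\sigma),&k=m,\\
 \psi_2(\sigma,\xi_\sigma)
 +\psi_3(\sigma,\xi_\sigma)(\xi_s-\xi_\sigma,\cdot,\cdot),&k=2,\ m=3.
 \end{cases}
\]
Since $r-k<q/2$, the bounds \eqref{eq:taylor} and \eqref{eq:time} give
\begin{equation}\label{eq:err}
 \|g-g^n\|\le2L\,2^{-n(r-k)} .
\end{equation}

The difference $h^n=g^{n+1}-g^n$ is piecewise affine with respect to the
increasing rearrangement of the two sequences of stopping times, and it has
at most $N_n+N_{n+1}$ blocks. By \eqref{eq:err},
$\|h^n\|\le4L\,2^{-n(r-k)}$. Slopes occur only if $k=2$ and $m=3$, in which
case $q\ge3$. The slope of $g^n$ is then the $n$-th approximation of
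$\psi_3(\cdot,\xi)$. So \eqref{eq:err} for $k=3$ bounds the slopes of $h^n$
by $4L\,2^{-n(r-3)}$. Because
$2^{-n(r-p)}(2^{nq})^{1-p/q}=2^{-n(r-q)}$ for every $p$,
Lemma~\ref{lem:affine} yields
\begin{equation}\label{eq:scale}
 \sup_\pi\E\sum_i|h^n_{t_{i-1}}(\delta_i\xi)^k|\le C\,2^{-n\kappa},
 \qquad\kappa=r-q>0 .
\end{equation}

If $q=2$, use instead
$\sigma^n_{l+1}=\inf\{s>\sigma^n_l:\|g_s-g_{\sigma^n_l}\|>2^{-n}\}\wedge T$
and put $g^n=g_{\sigma_l^n}$ on $[\sigma^n_l,\sigma^n_{l+1})$. Now $k=q$
and there are no slopes, so the number of blocks does not enter
\eqref{eq:affine}. Thus \eqref{eq:scale} holds with $\kappa=1$.

In both cases $g-g^n=\sum_{\nu\ge n}h^\nu$ uniformly, and hence
\[
 \sup_\pi\E\sum_i|(g-g^n)_{t_{i-1}}(\delta_i\xi)^k|\le C\,2^{-n\kappa}.
\]
The pairs $(g^n,\xi)$ are regular by Lemma~\ref{lem:affine}. So
Lemma~\ref{lem:closed}, together with \eqref{eq:affine} for $g^0$, proves
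\eqref{eq:goal}.

\emph{Step 3: Proof of (i).} Put
$G((s,x),y)=\varphi(s,x+y)-\sum_{k=0}^m\psi_k(s,x)(y)^k/k!$. Telescoping
gives
\begin{equation}\label{eq:tele}
\begin{split}
 \varphi(u,\xi_u)-\varphi(0,\xi_0)
 &=\sum_i\int_{t_{i-1}\wedge u}^{t_i\wedge u}
   \partial_1\varphi(s,\xi_{t_i\wedge u})\,ds
 +\sum_{k=1}^m\frac1{k!}\Sigma_k^\pi(\psi_k(\cdot,\xi),\xi)_u\\
 &\quad+\sum_iG\big((t_{i-1},\xi_{t_{i-1}}),\delta_i^u\xi\big).
\end{split}
\end{equation}
The first sum converges uniformly to
$\int_0^u\partial_1\varphi(s,\xi_s)\,ds$, by right-continuity and bounded
convergence. The terms with $k\ge2$ converge ucp by Step~2. Uniformly for
$(s,x)$ in a compact set, $G$ is $O(\|y\|^r)$ as $y\to0$ if $q>2$, and
$o(\|y\|^2)$ if $q=2$. So Lemma~\ref{lem:high} applies to the last sum.

Consequently the remaining term, $k=1$, converges ucp too. By
\eqref{eq:jump}, the jump parts of the limits for $k\ge2$ and the limit of
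the last sum add up to the series in \eqref{eq:main}, and each of them
converges absolutely. Subtracting the limiting identity at the initial time
in the theorem from the one at time $t$ gives \eqref{eq:main}.

Now condition the $i$-th summands in \eqref{eq:tele}, with $u=T$, on
$\F_{t_{i-1}}$. The term containing $\psi_1\,\delta_iM$ drops out, so
\begin{align*}
 \sum_i\E\big|\E[\delta_i\varphi(\cdot,\xi)\,|\,\F_{t_{i-1}}]\big|
 &\le LT+L\,\E\Var(V)+L\,\E\sum_i\|\delta_i\xi\|^r\\
 &\quad+\sum_{k=2}^m\E\sum_i
 |\psi_k(t_{i-1},\xi_{t_{i-1}})(\delta_i\xi)^k| .
\end{align*}
This is bounded uniformly in $\pi$ by \eqref{eq:B} and \eqref{eq:goal},
since $\xi$ is bounded and $r\ge q$. Thus $\varphi(\cdot,\xi)$ is a
c\`adl\`ag quasimartingale, and hence a semimartingale by Rao's theorem
\cite[Chapter~III]{Pro}.

\emph{Step 4: Proof of (ii).} By \eqref{eq:bar}, $\xi$ is an It\^o process
with $y=S_{\cdot,t}Y$ and $\Phi=S_{\cdot,t}Z$. For the localised process
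and $k=2$, the last part of Lemma~\ref{lem:affine} gives, exactly as in
Step~2,
\[
 \E\sum_j\int_0^T|(g-g^n)_s(\Phi_se_j)^2|\,ds\le C\,2^{-n\kappa},\qquad
 \E\sum_j\int_0^T|g^0_s(\Phi_se_j)^2|\,ds<\infty .
\]
Hence $\sum_j\int_0^T|g_s(\Phi_se_j)^2|\,ds<\infty$ a.s., and
\eqref{eq:ident} passes from $g^n$ to $g$. Both facts transfer to the
original process, which we consider from now on.

Let $H=\psi_1(\cdot,\xi)$, and let $H^\pi=H_{t_{i-1}}$ on
$(t_{i-1},t_i]$. Approximating $H_{t_{i-1}}$ by simple random variables and
using $\|\Phi^*x^*\|_{L^2(0,T;U)}\le\|\Phi\|_\gamma\|x^*\|$, we get
\[
 \Sigma_1^\pi(H,\xi)=\int_0^\cdot H^\pi_sy_s\,ds
 +\int_0^\cdot H_s^\pi\Phi_s\,dW_s .
\]
The left side converges ucp by Step~3, and $H^\pi\to H$ uniformly. So the
continuous local martingales on the right are ucp Cauchy. Equivalently,
$H^\pi\Phi$ is Cauchy in probability in $L^2(0,T;U^*)$. Its pointwise limit
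is $H\Phi$. Therefore $H\Phi\in L^2(0,T;U^*)$ a.s., and
$\int H\,d\xi=\int Hy\,ds+\int H\Phi\,dW$.

Finally, $\xi$ has no jumps, and $\xi_s=S_{s,t}X_s$ for almost all
$(s,\omega)$ by Fubini's theorem. This proves \eqref{eq:well} and turns
\eqref{eq:main} into \eqref{eq:mainW}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:ito} concerns real-valued test functions. It applies to
vector-valued ones after composition with a functional, but we do not claim
Bochner integrability of the second order term. Also, in UMD spaces with
neither type~2 nor cotype~2, it complements \cite[Theorem~2.4]{BNVW} and
does not contain it. That result assumes square integrability and allows
all $C^{1,2}$ functions.
\end{remark}

\subsection{Optimality of the assumptions}

In this subsection $S\equiv I$ and $W$ is a real Brownian motion. By
Proposition~\ref{prop:order}, every semimartingale in $\ell^q$, $q\ge2$,
has order $q$.

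\begin{theorem}[Counterexamples]\label{thm:sharp}
For every $q\in(2,\infty)$ there are a stochastically integrable
$\ell^q$-valued process $Z$, with $X=\int Z\,dW$ a bounded martingale, and
a function $\varphi\colon\ell^q\to\R$ such that
\begin{equation}\label{eq:div}
 \int_0^T|\varphi''(X_s)(Z_s,Z_s)|\,ds=\infty\qquad\P\text{-a.s.}
\end{equation}
and $\varphi(X)$ is not a semimartingale. If $q<4$, one can take
$\varphi\in C^q(\ell^q)$. If $q\ge4$, one can take for $\varphi$ a
continuous homogeneous polynomial of degree four.
\end{theorem}

\begin{cor}[The exact range in $L^q$]\label{cor:iff}
Let $1<q<\infty$ and $2\le r\le\infty$, and let $E$ be $\ell^q$ or
$L^q(0,1)$. If \eqref{eq:iff} holds, the conclusions of
Theorem~\ref{thm:ito} hold for all $E$-valued semimartingales and all
$\varphi\in C^r(E)$. Otherwise some $\varphi\in C^r(E)$ maps a bounded
continuous martingale to a process that is not a semimartingale.
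\end{cor}

Corollary~\ref{cor:iff} follows from the two theorems, since $E$ has cotype
$\max(2,q)$ and contains a complemented copy of $\ell^q$.

For $q<4$ the counterexample is assembled from finite-dimensional pieces.
Let $m=\lfloor q\rfloor$. For a smooth function $f$ on $\ell^q_N$, let
$[f]_q$ be the global $(q-m)$-H\"older seminorm of $f^{(m)}$ if $q\ne3$,
and let $[f]_3=\sup_x\|f'''(x)\|$. From now on $\partial_j$ denotes the
derivative in the $j$-th coordinate.

\begin{lemma}[Finite-dimensional pieces]\label{lem:piece}
Let $2<q<4$. There is a constant $C$ with the following property. For every
$N=2^n$, $n\ge2$, there are a smooth function $f_n$ on $\ell^q_N$ that
vanishes near $0$ and numbers $\mu_1,\dots,\mu_N\ge0$ such that
\[
 [f_n]_q\le C,\qquad\sum_{j=1}^N\mu_j\ge N(n/2-C),
\]
and $|\partial_j^2f_n(x)|\ge\mu_j$ whenever $|x_i|=1$ for $i<j$,
$|x_j|\le1$, and $x_i=0$ for $i>j$.
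\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:piece}]
Let $\mathcal D$ be the set of dyadic subintervals of $\{1,\dots,N\}$ with
at least two elements. Denote the left and right halves of $I$ by $I_-$ and
$I_+$, and put $|x|_I^2=|I|^{-1}\sum_{i\in I}x_i^2$. Fix a smooth
$\chi\colon\R^2\to[0,1]$ that equals $1$ on $\{1\}\times[0,\frac12]$ and is
supported in $\{(u,v):|u|,|v|\le2,\ u-v\ge\frac14\}$. Define
\[
 f_n=\sum_{I\in\mathcal D}f_I,\qquad
 f_I(x)=\chi\big(|x|_{I_-}^2,|x|_{I_+}^2\big)\sum_{i\in I_+}(-1)^ix_i^2 .
\]
Then $f_n$ is smooth and vanishes near $0$.

\emph{Upper bound.} Let $\mathcal C(x)$ be the set of $I\in\mathcal D$ with
$(|x|_{I_-}^2,|x|_{I_+}^2)\in\operatorname{supp}\chi$. The function
$f_I/|I_+|$ is a fixed smooth function of three quadratic forms, each
bounded by $2|x|_I^2$. Moreover $|x|_I^2\le2$ if $I\in\mathcal C(x)$. The
chain rule gives, for $l\le4$,
\begin{equation}\label{eq:fI}
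 |f_I^{(l)}(x)(h_1,\dots,h_l)|
 \le C\,\one_{\{I\in\mathcal C(x)\}}\,|I|\,|h_1|_I\cdots|h_l|_I .
\end{equation}

By convexity, the number
\[
 |I_-|e^{-|x|_{I_-}^2}+|I_+|e^{-|x|_{I_+}^2}-|I|e^{-|x|_I^2}
\]
is nonnegative. It is at least $e^{-2}(\cosh\frac18-1)|I|$ if
$I\in\mathcal C(x)$. The sum of these numbers over all $I\subset I_0$
telescopes and is at most $|I_0|$. Hence, uniformly in $x$ and $n$,
\[
 \sum_{I\in\mathcal C(x),\,I\subset I_0}|I|\le C|I_0|,
 \qquad I_0\in\mathcal D .
\]
Apply this to the maximal intervals $I_0$ with $|h|_{I_0}^2>\lambda$. The
total length of the $I\in\mathcal C(x)$ with $|h|_I^2>\lambda$ is then at
most $C$ times the size of the set where the dyadic maximal function of
$(h_i^2)$ exceeds $\lambda$. Integration in $\lambda$ and Doob's inequality
with exponent $q/2>1$ give the Carleson embedding
\begin{equation}\label{eq:carleson}
 \sum_{I\in\mathcal C(x)}|I|\,|h|_I^q\le C\|h\|_q^q .
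\end{equation}

If $q=3$, then \eqref{eq:fI}, H\"older's inequality and
\eqref{eq:carleson} give $[f_n]_3\le C$. If $q\ne3$, use \eqref{eq:fI} for
$l=m$ and $l=m+1$, together with $\min(1,a)\le a^{q-m}$. This gives
\[
 \big|\big(f_n^{(m)}(x)-f_n^{(m)}(y)\big)(h_1,\dots,h_m)\big|
 \le C\sum_{I\in\mathcal C(x)\cup\mathcal C(y)}
 |I|\,|x-y|_I^{q-m}\,|h_1|_I\cdots|h_m|_I ,
\]
and again $[f_n]_q\le C$ by H\"older's inequality and \eqref{eq:carleson}.

\emph{Lower bound.} Let $x$ and $j$ be as in the statement. If $j\notin I$,
then $\partial_j^2f_I(x)=0$. The same holds if $j\in I_-$, since $x$ then
vanishes on $I_+$. If $j\in I_+$, then $|x|_{I_-}=1$ and
$|\sum_{i\in I_+}(-1)^ix_i^2|\le2$. Also, the first two derivatives of
$|x|_{I_+}^2$ in $x_j$ are at most $2/|I_+|$ in modulus. Therefore
\[
 \big|(-1)^j\partial_j^2f_I(x)-2\chi(1,|x|_{I_+}^2)\big|\le C/|I| .
\]
Let $k_j$ be the number of $I\in\mathcal D$ with $|I|\ge4$ whose third
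quarter contains $j$. For these $I$ we have $|x|_{I_+}^2\le\frac12$, so
$\chi=1$. Summing over $I\ni j$ and using $\chi\ge0$ gives
$(-1)^j\partial_j^2f_n(x)\ge2k_j-C$. Since $\sum_jk_j=(n-1)N/4$, the
numbers $\mu_j=\max(2k_j-C,0)$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{The process.} Let $(a_j)\in\ell^q$ be a positive sequence, to be
chosen below, and put $s_j=T(1-2^{-j})$. On $[s_{j-1},s_j)$ the process
$\int_{s_{j-1}}^\cdot(s_j-s)^{-1/2}dW_s$ is a Brownian motion run with an
unbounded deterministic clock. Its modulus therefore first reaches $a_j$ at
some time $\tau_j<s_j$. With the unit vectors $\mathbf e_j$ of $\ell^q$,
put
\[
 Z^j_s=\one_{(s_{j-1},\tau_j]}(s)(s_j-s)^{-1/2},\quad
 X^j=\int_0^\cdot Z^j\,dW,\quad
 Z=\sum_jZ^j\mathbf e_j,\quad X=\sum_jX^j\mathbf e_j .
\]
Since $|X^j|\le a_j$, the last series converges uniformly, and $X$ is a
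bounded continuous martingale. The identity
$\langle X,x^*\rangle=\int\langle Z,x^*\rangle\,dW$ holds for finitely
supported $x^*$. By \cite[Lemma~2.2]{BNVW} a dense subspace of functionals
suffices, so $Z$ is stochastically integrable with integral $X$. By
scaling, $\int_0^T(Z^j_s)^2ds=a_j^2\theta_j$, where the $\theta_j$ are
independent copies of the exit time of Brownian motion from $(-1,1)$.

Suppose that $\varphi\in C^2(\ell^q)$ and $w_j\ge0$ satisfy
\begin{equation}\label{eq:crit}
 \sum_jw_j=\infty,\qquad a_j^2\,|\partial_j^2\varphi(x)|\ge w_j
\end{equation}
whenever $|x_i|=a_i$ for $i<j$, $|x_j|\le a_j$, and $x_i=0$ for $i>j$. Then
the integral in \eqref{eq:div} is at least $\sum_jw_j\theta_j$. This series
diverges a.s. Indeed, $1-\E e^{-w\theta_1}\ge c\min(w,1)$ for some $c>0$,
so $\E\exp(-\sum_jw_j\theta_j)=0$.

If $\varphi(X)$ were a semimartingale, it would have a unique continuous
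finite variation part. On each $[0,s_n]$ the finite-dimensional It\^o
formula identifies this part as $\frac12\int\varphi''(X)(Z,Z)\,ds$, which
contradicts \eqref{eq:div}. It remains to arrange \eqref{eq:crit}.

\emph{The case $q<4$.} Split $\N$ into consecutive blocks $J_\nu$,
$\nu\ge1$, of lengths $N_\nu=2^{n_\nu}$, where $n_\nu=4^\nu$. Put
$a_j=\bar a_\nu:=(2^{-\nu}/N_\nu)^{1/q}$ for $j\in J_\nu$, so that
$\sum_ja_j^q=1$. Define
\[
 \varphi(x)=\sum_{\nu\ge1}2^{-\nu}\,\bar a_\nu^{\,q}\,
 f_{n_\nu}\big(x|_{J_\nu}/\bar a_\nu\big).
\]
The rescaling $f\mapsto a^qf(\cdot/a)$ preserves $[f]_q$, and the rescaled
functions vanish near $0$. Their derivatives up to order $m$ are therefore
bounded on bounded sets, uniformly in $\nu$. So the series and its first
$m$ derivatives converge uniformly on bounded sets, and
$\varphi\in C^q(\ell^q)$. Lemma~\ref{lem:piece} provides numbers $w_j$ that
satisfy the inequality in \eqref{eq:crit} and
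\[
 \sum_{j\in J_\nu}w_j\ge2^{-\nu}\bar a_\nu^{\,q}N_\nu(n_\nu/2-C)
 =\tfrac12-C4^{-\nu}.
\]
Hence $\sum_jw_j=\infty$.

\emph{The case $q\ge4$.} Let $c_{jk}=(-1)^j/(j-k)$ if $j-k$ is odd, and
$c_{jk}=0$ otherwise. This symmetric matrix is half the commutator of
$\operatorname{diag}((-1)^j)$ with the Hilbert matrix
$(\one_{\{j\ne k\}}/(j-k))$. By Hilbert's inequality it is bounded on
$\ell^2$. Put
\[
 y_j=\frac1{\sqrt j\,\log(j+1)},\quad a_j=y_j^{2/q},\quad
 \lambda_j=y_j^{1-4/q},\quad
 \varphi(x)=\sum_j\sum_kc_{jk}\,\lambda_jx_j^2\,\lambda_kx_k^2 .
\]
Since $y\in\ell^2$, we have $a\in\ell^q$. By H\"older's inequality,
$(x,x')\mapsto(\lambda_jx_jx_j')$ is bounded from $\ell^q\times\ell^q$ to
$\ell^2$. Thus $\varphi$ is a continuous homogeneous polynomial of degree
four.

We have $\partial_j^2\varphi(x)=4\lambda_j\sum_kc_{jk}\lambda_kx_k^2$ and
$\lambda_ja_j^2=y_j$, and $(y_j)$ is decreasing. At the points occurring in
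\eqref{eq:crit} it follows that
\[
 a_j^2\,|\partial_j^2\varphi(x)|
 =4y_j\sum_{k<j,\ j-k\text{ odd}}\frac{y_k}{j-k}\ge2y_j^2\log j=:w_j .
\]
These $w_j$ are of order $1/(j\log j)$, so their sum diverges.
\end{proof}

\section{Application to SPDEs}\label{sec:spde}

\subsection{Setting}

Let $E$ be a separable UMD space of cotype $q\in[2,4)$, and let $A$
generate a strongly continuous analytic semigroup on $E$. Fix $\eta$ larger
than its growth bound, and let $E_\rho$, $\rho\in\R$, be the scale of
fractional domain and extrapolation spaces of $\eta-A$. Each $E_\rho$ is
isomorphic to $E$. Let $\alpha,\beta\le0$, let $F\colon E\to E_\alpha$ be
measurable, and let $B\colon E\to L(U,E_\beta)$ be strongly measurable. Let
$X$ be a predictable $E$-valued process that satisfies \eqref{eq:spde} for
every $t\in[0,T]$, with both integrals existing in $E$.

\subsection{Mild solutions}

The mild It\^o formula is valid in every space of the scale in which the
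two convolutions exist.

\begin{cor}[Mild It\^o formula for SPDEs]\label{cor:spde}
Let $t\in(0,T]$ and $\rho\in\R$. Assume that on $(0,t)$ the process
$e^{A(t-\cdot)}F(X)$ is a.s.\ Bochner integrable in $E_\rho$, and that
$e^{A(t-\cdot)}B(X)$ is stochastically integrable in $E_\rho$. Let
$\varphi\in C^r(E_\rho)$ with $r>q$ or $r=q=2$. Then for every
$t_0\in[0,t)$ all terms in \eqref{eq:intro} exist, the last one converges
absolutely, and \eqref{eq:intro} holds $\P$-a.s.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:spde}]
Take $S_{s,t}=e^{A(t-s)}$, $Y=F(X)$ and $Z=B(X)$. Then \eqref{eq:bar}
defines an It\^o process in $E_\rho$ with $\bar X^t_s=e^{A(t-s)}X_s$ a.s.\
for each $s\le t$. It has order $q$ by Proposition~\ref{prop:order}(a). The
proof of Theorem~\ref{thm:ito} uses only this process.
\end{proof}

\begin{example}[Heat equation at maximal regularity]\label{ex:heat}
Let $2<q<4$ and $b\in L^q(\R)$, and consider $dX=\Delta X\,dt+b\,dW$ with
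$X_0=0$ and a real Brownian motion $W$. By the Littlewood--Paley
inequality,
\[
 \Big\|\Big(\int_0^t|e^{s\Delta}b|^2+|\partial_xe^{s\Delta}b|^2\,ds
 \Big)^{1/2}\Big\|_{L^q}\le C\|b\|_{L^q}.
\]
The left side is equivalent to the $\gamma$-norm of
$s\mapsto e^{s\Delta}b$ in $E_{1/2}=W^{1,q}(\R)$; see \cite{NVW}. So
Corollary~\ref{cor:spde} applies to every $b\in L^q$ and every
$\varphi\in C^r(W^{1,q})$ with $r>q$.

In contrast, hypothesis \eqref{eq:sq} in this space reads
$\int_0^t\|e^{s\Delta}b\|_{W^{1,q}}^2\,ds<\infty$. This holds only for $b$
in the Besov space $B^0_{q,2}(\R)$, which is a proper subspace of $L^q(\R)$
\cite[Chapter~2]{Tri}.
\end{example}

\end{document}
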